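\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{An Area Law for the Throughput of Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuts determine the capacity of a unicast session over a linear deterministic
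relay network, and they also give the known physical limits on large wireless
networks. Those limits apply only to traffic that crosses the network. We prove
a limit that applies to all traffic. Place $k$ parallel links of a fixed length,
exceeding a quarter wavelength, at random in a ball of radius $L$ in free space,
where $L^{2}\leq k\leq L^{20/9}$. The cut--set bound permits a total rate of
$k^{1-o(1)}$. We show that the capacity is $L^{2+o(1)}$, the order of the surface
area, under arbitrary full--duplex relaying, feedback and cooperation. Treating
interference as noise attains this order. For antennas with a small Gaussian
aperture the area law holds at every density. In two dimensions we show that, for
a wide range of node spacings, the rate per node vanishes polynomially even for
nearest--neighbor traffic. The proofs bound the throughput by the capacity of any
matrix that agrees with the channel matrix above the diagonal, and show that wave
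propagation provides such a matrix of nearly low rank. In the linear deterministic
model the same bound shows that the cut--set bound of a reciprocal network with $k$
sessions can exceed its capacity by the largest possible factor, $k$.
\end{abstract}

\section{Introduction}

A central aim of network information theory is to describe wireless networks as
simply as the max--flow/min--cut theorem describes wired ones. For a single session
this has largely been done. Avestimehr, Diggavi and Tse \cite{ADT} showed that the
minimum cut gives the capacity of a Gaussian relay network approximately, and that
of a linear deterministic network exactly. Tabatabaei Yazdi and Savari \cite{YS} and
Amaudruz and Fragouli \cite{AF} realized the latter capacity by a combinatorial flow.
This paper concerns the same two models when many sessions share the network.

There are $n$ nodes. At time $t$ node $v$ transmits $\bx^{t}(v)$ and receives
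$\by^{t}(v)$, where
\begin{equation}
\by^{t}=H\bx^{t}+\bz^{t}.\label{eq:model}
\end{equation}
In the \emph{linear deterministic} model the signals are vectors over
$\mathbb{F}_{q}$, $H=[H(v,u)]$ is a block matrix, $\bz^{t}=0$, and rates are in
$q$--ary symbols. In the \emph{Gaussian} model the signals are complex numbers, the
entries of the $\bz^{t}$ are independent $\mathcal{CN}(0,1)$ variables, each node has
average power at most $P$, and rates are in nats. We take $H(v,v)=0$. The network is
\emph{reciprocal} if $H=H^{T}$.

Session $i$ carries an independent uniform message from node $\cS_{i}$ to another node
$\cD_{i}$. All nodes know $H$. The signal $\bx^{t}(v)$ may be any function of the
messages that originate at $v$, of $\by^{1}(v),\ldots,\by^{t-1}(v)$, and of shared
randomness. Rates are achievable if they can be attained with vanishing error
probability. The \emph{throughput} $\cT$ of the network is the supremum of the
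achievable total rate over all lists of sessions.

For a complex matrix $A$ let $\Phi(A)=\ln\det(I+AA^{*})$, and let $\|A\|$ be the
Frobenius norm. For a set of nodes $\Omega$ let $H(\bar{\Omega},\Omega)$ be the transfer
matrix from $\Omega$ to its complement. In the two models the value of this cut is
\[
\cC(\Omega)=\rank H(\bar{\Omega},\Omega)\qquad\text{and}\qquad
\cC(\Omega)=\Phi\bigl(\sqrt{P}\,H(\bar{\Omega},\Omega)\bigr),
\]
respectively. Rates \emph{satisfy the cut conditions} if, for every $\Omega$, the
sessions from $\Omega$ to $\bar{\Omega}$ have total rate at most $\cC(\Omega)$. In the
deterministic model this is exactly the cut--set bound \cite[Thm.~15.10.1]{CT}. In the
Gaussian model it says that the cut--set bound holds with independent inputs.

\begin{thm}[\cite{ADT}]\label{thm:adt}
For one session in a linear deterministic network, a rate is achievable if and only if
it satisfies the cut conditions.
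\end{thm}

We ask two questions about many sessions. First, does reciprocity make the cut
conditions approximately sufficient? It does so, within a factor $O(\log k)$ for $k$
sessions, in wired networks \cite{LLR} and in several classes of wireless networks
\cite{KV}. Second, what does wave propagation allow when the traffic is local?
Franceschetti, Migliore and Minero \cite{FMM} bounded the rate across a cut by the size
of its boundary in wavelengths. A short link crosses few such cuts, so their bound leaves
room for a throughput proportional to the number of links. The obstacle is Olbers' paradox:
when transmitters fill space, the total interference at a point diverges \cite{Shepard}.
If the phases fade independently, interference alignment removes this obstacle and gives
every link a constant rate \cite{NGJV}. We show that with the phases of free space no
scheme can do so in general.

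\subsection{Our Results and Techniques}

All of our upper bounds come from the following notion.

\begin{defn}
Number the nodes $1,\ldots,n$. A matrix $M$ with the block structure of $H$ is a
\emph{completion} of $H$ for this order if $M(v,u)=H(v,u)$ whenever $v<u$. We set
$\Capa(M)=\rank M$ in the deterministic model, and
$\Capa(M)=\max\{\Phi(MB):B\in\mathbb{C}^{n\times n},\ \|B\|^{2}\leq nP\}$ in the
Gaussian model.
\end{defn}

Thus $\Capa(M)$ is the capacity of a point--to--point channel with matrix $M$, and the
entries of $M$ on and below the diagonal may be chosen to make it small.

\begin{thm}\label{thm:completion}
Let $M$ be a completion of $H$. The sessions whose destination precedes their source have
achievable total rate at most $\Capa(M)$. If the network is reciprocal, then
$\cT\leq2\Capa(M)$.
\end{thm}

We prove this in Section 2. It answers the first question in the negative.

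\begin{thm}\label{thm:gap}
For every $k$ and every $\mathbb{F}_{q}$ there is a reciprocal linear deterministic network
with $2k$ nodes and $k$ sessions in which the rates $(1,\ldots,1)$ satisfy the cut conditions,
while the capacity region is $\{R\geq0:R_{1}+\cdots+R_{k}\leq1\}$.
\end{thm}

By Theorem \ref{thm:adt} and time sharing, the gap can never exceed this factor of $k$.
The example is a simple triangular matrix. Our main finding is that free space behaves in
a similar way.

Choose the unit of length so that the wavelength is $2\pi$. A \emph{free--space network} in
dimension $d\in\{2,3\}$ is a Gaussian network whose nodes are distinct points of
$\mathbb{R}^{d}$ and in which $H(v,u)=G(v-u)$ for $u\neq v$. Here $G$ is the outgoing
Green's function of the Helmholtz equation:
\[
G(\br)=H_{0}^{(1)}(|\br|)\quad(d=2),\qquad
G(\br)=\frac{e^{\ii|\br|}}{\ii|\br|}\quad(d=3),
\]
where $H_{0}^{(1)}$ is the Hankel function. These are the usual line--of--sight models
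\cite{FMM,LC}. By \emph{$k$ random links with link vector $\bb$} we mean independent uniform
points $\cS_{1},\ldots,\cS_{k}$ in a ball of radius $L$, together with $\cD_{i}=\cS_{i}+\bb$.

\begin{thm}[Area law]\label{thm:area}
Fix $P>0$, $\epsilon>0$, and $\bb\in\mathbb{R}^{3}$ longer than a quarter wavelength. Consider
the free--space network of $k$ random links with link vector $\bb$, where
$L^{2}\leq k\leq L^{20/9}$. There is a constant $c>0$ such that, with probability tending to
one as $L\to\infty$:
\begin{enumerate}
\item[(a)] $\cT\leq L^{2+\epsilon}$;
\item[(b)] the sessions $\cS_{i}\to\cD_{i}$ can achieve total rate $cL^{2}/\ln L$ by treating
interference as noise;
\item[(c)] there are rates for these sessions with total at least $ck/\ln^{6}L$ that satisfy the
cut conditions.
\end{enumerate}
\end{thm}

The capacity therefore scales as the surface area of the network, although every message
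travels only a constant distance. At $k=L^{20/9}$ the cut--set bound is too large by a factor
$k^{1/10-o(1)}$.

The upper limit on $k$ is due to evanescent waves, and a small aperture suppresses them.
Say that the nodes have \emph{horizontal apertures of width $\sigma$} if
$H(v,u)=\mathbb{E}\,G(v-u+Y)$, where $Y$ is a centered Gaussian vector in the horizontal plane
with variance $2\sigma^{2}$ per coordinate. This is the channel between two horizontal antennas
with Gaussian profiles of standard deviation $\sigma$.

\begin{thm}\label{thm:aperture}
Fix $\gamma>0$. Let $n\leq L^{\gamma}$ nodes with power $P\leq L^{\gamma}$ and horizontal apertures
of width $\sigma=\sqrt{2\gamma\ln L}$ be placed arbitrarily in a ball of radius $L$ in
$\mathbb{R}^{3}$. Then $\cT=O(L^{2}\ln^{4}L)$. If the nodes form $k\geq L^{2}$ random links, with $P$
and $\bb\neq0$ fixed, then $\cT\geq cL^{2}/\ln^{3}L$ with probability tending to one, for a
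constant $c>0$.
\end{thm}

At constant density this gives $\cT=k^{2/3+o(1)}$. For point antennas in arbitrary positions we
prove the following bound in Section 3.

\begin{thm}\label{thm:general}
Fix $\gamma,\epsilon>0$ and let $L$ be sufficiently large. Consider a free--space network in a ball
of radius $L$ in $\mathbb{R}^{d}$, with $n,P\leq L^{\gamma}$. For every $\Delta$ with
$L^{\epsilon}\leq\Delta\leq L^{2}$,
\[
\cT\leq L^{\epsilon}\Biggl(L^{d-1}+\frac{L^{d}}{\Delta^{3/2}}
+\biggl(nP\sum_{u,v:\,0<|v-u|\leq\Delta}|v-u|^{1/2-d}\biggr)^{1/2}\Biggr).
\]
\end{thm}

\begin{cor}\label{cor:local}
Fix $\alpha>0$, and consider $n$ nodes in free space in a ball of radius $O(an^{1/d})$.
\begin{enumerate}
\item[(a)] Let $d=2$ and $n^{\alpha}\leq a\leq n^{1/2}$. If the nodes are at least $a$ apart and
$P=O(a)$, then
\[
\cT\leq n^{1+o(1)}\bigl(an^{-1/2}+a^{-1/7}\bigr).
\]
\item[(b)] Let $d=3$, $n^{\alpha}\leq a\leq n^{1/6}$ and $1\leq\ell\leq a$. Suppose that the nodes
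form links of length $\ell$ with arbitrary orientations, that nodes of different links are at least
$a$ apart, and that $P=O(\ell^{2})$. Then
\[
\cT\leq n^{1+o(1)}\bigl(a^{2}n^{-1/3}+\ell^{-1/4}+(\ell/a)^{6/7}\bigr).
\]
\end{enumerate}
\end{cor}

These powers allow a constant signal--to--noise ratio between nearest neighbors. Part (a) shows that
the rate per node still vanishes polynomially whenever $n^{\alpha}\leq a\leq n^{1/2-\alpha}$, for every
traffic pattern and every scheme.

The idea is to order the nodes from top to bottom. The entries of $H$ above the diagonal then describe
waves that travel upward. Apart from an evanescent term, these are superpositions of plane waves, and
plane waves have only about $L^{d-1}$ degrees of freedom in the ball. Extending them to all pairs of
nodes gives a completion of nearly low rank. The evanescent term matters mainly between nodes at
almost the same height. We absorb its long--range part into a second matrix of low rank, and we make
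its short--range part small by choosing which direction to call vertical.

Some cases remain open. We do not claim that the exponents $20/9$ and $1/7$ are optimal, and we do not
prove an area law for point antennas at constant density. Theorem \ref{thm:area}(a) uses the assumption
that the links are translates of one another. Our waves are scalar and there are no scatterers.

\subsection{Related Work}

The study of scaling laws began with Gupta and Kumar \cite{GK}. \"Ozg\"ur, L\'ev\^eque and Tse
\cite{OLT} obtained nearly linear throughput under independent phases. For physical channels, the bound
of \cite{FMM} and the matching schemes of \cite{LC,OLT2} concern randomly paired nodes, and the converse
is a cut--set bound. Lee and Chung \cite{LC} note that nearest--neighbor traffic escapes it. Their nodes
lie in a plane within three--dimensional space, whereas ours fill the space in which the waves travel.

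Kannan and Viswanath \cite{KV} approximate the cut--set bound within $O(\log k)$ for several classes of
bidirected networks, including fast fading networks and linear deterministic networks built from
broadcast and multiple--access channels. Theorems \ref{thm:gap} and \ref{thm:area} show that this does not
extend to all fixed reciprocal channels, or even to free space. For undirected wired networks, Cao
\cite{Cao} recently showed that the cut bound can exceed the capacity by a factor of order $\sqrt{\log k}$.

The proof of Theorem \ref{thm:completion} is of a familiar kind, in which an observer alternately decodes
messages and reconstructs signals. Such arguments have been used for interference channels \cite{Kramer,JV},
for channels with feedback and cooperation \cite{CJ,Tun}, and for wired networks \cite{KS,Cao}; see \cite{SA}
for another rank bound beyond cuts. Matrices with a triangular part of low rank are called semiseparable,
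and one--dimensional Green's functions are the classical example \cite{VVM}. We also use the Weyl--Sommerfeld
expansion \cite{Chew} and the count of degrees of freedom of a radiated field \cite{BF}. Our splitting by
directions resembles that of fast solvers for oscillatory kernels \cite{EY}. To our knowledge, the completion
of the free--space channel and the resulting limits on local traffic are new.

\begin{rem*}
Theorems \ref{thm:gap} and \ref{thm:aperture}, Corollary \ref{cor:local}, and the lemmas stated below without
proof are proved in the appendix.
\end{rem*}

\section{Proof of Theorem \ref{thm:completion}}

Fix a code of length $\tau$. Let $W$ consist of the messages whose destination precedes their source. Let $W'$
consist of the other messages and the shared randomness. Consider an observer who is given $W'$ and
\[
\tilde{\by}^{t}=M\bx^{t}+\bz^{t},\qquad t=1,\ldots,\tau,
\]
where $\bx^{t}$ and $\bz^{t}$ are the actual signals and noise in (\ref{eq:model}). Since $H-M$ vanishes above
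the diagonal,
\begin{equation}
\by^{t}(v)=\tilde{\by}^{t}(v)+\sum_{u\leq v}\bigl(H(v,u)-M(v,u)\bigr)\bx^{t}(u).\label{eq:rebuild}
\end{equation}

We claim that the observer recovers $W$ whenever all destinations decode correctly. Suppose that it knows the
messages originating at nodes $1,\ldots,v-1$ and all signals sent and received by those nodes. A message
originating at $v$ either belongs to $W'$ or has its destination among those nodes. In the second case the
observer obtains it by running the decoder of that destination. It can now simulate $v$. For $t=1,\ldots,\tau$ in
turn, it computes $\bx^{t}(v)$ from $\by^{1}(v),\ldots,\by^{t-1}(v)$ with the encoder of $v$, and then computes
$\by^{t}(v)$ from (\ref{eq:rebuild}). The claim follows by induction on $v$.

By Fano's inequality it remains to show that
$I(W;\tilde{\by}^{1},\ldots,\tilde{\by}^{\tau}\mid W')\leq\tau\Capa(M)$. In the deterministic model this holds
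because each $\tilde{\by}^{t}$ lies in the column space of $M$. In the Gaussian model let
$Q_{t}=\mathbb{E}\,\bx^{t}(\bx^{t})^{*}$. The noise $\bz^{t}$ is independent of
$(W,W',\bx^{t},\tilde{\by}^{1},\ldots,\tilde{\by}^{t-1})$. Hence the mutual information is at most
\[
\sum_{t}\bigl(h(\tilde{\by}^{t})-h(\bz^{t})\bigr)\leq\sum_{t}\ln\det(I+MQ_{t}M^{*})
\leq\tau\ln\det(I+MQM^{*}),
\]
where $Q=\tau^{-1}\sum_{t}Q_{t}$. Since $\|Q^{1/2}\|^{2}\leq nP$, this is at most $\tau\Capa(M)$.

If $H=H^{T}$, then $M^{T}$ is a completion for the reversed order. It has the same rank as $M$ and, in the Gaussian
model, the same singular values. Thus $\Capa(M^{T})=\Capa(M)$ bounds the total rate of the remaining sessions.
\hfill$\square$

\medskip
To apply the theorem we use some standard properties of $\Phi$.

\begin{lem}\label{lem:phi}
Passing to a submatrix does not increase $\Phi$, and
\[
\Phi(A+B)\leq2\Phi(A)+2\Phi(B),\qquad\Phi(A)\leq\rank(A)\ln(1+\|A\|^{2}),\qquad\Phi(AB)\leq\|A\|\,\|B\|.
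\]
If $A$ is an $m\times m$ matrix, then
\[
\Phi(A)\geq m\ln\bigl(1+|\det A|^{2/m}\bigr)\qquad\text{and}\qquad
\Phi(A)\geq\sum_{j}\ln\Bigl(1+\frac{|A_{jj}|^{2}}{1+\sum_{i\neq j}|A_{ji}|^{2}}\Bigr).
\]
\end{lem}

In particular, if a reciprocal Gaussian network has a completion $K+E$, then
\begin{equation}
\cT\leq4\rank(K)\ln\bigl(1+nP\|K\|^{2}\bigr)+4\sqrt{nP}\,\|E\|.\label{eq:split}
\end{equation}

\section{Proof of Theorem \ref{thm:general}}

Throughout this section the nodes lie in a ball of radius $2L$, and $n,P\leq L^{\gamma}$. A quantity is
\emph{negligible} if it is $O(L^{-j})$ for every fixed $j$. Implied constants may depend on the fixed parameters,
but not on the positions of the nodes.

\subsection{The Plane--Wave Expansion}

Fix a unit vector $\be$, which we call vertical. For $\br\neq0$ write $r=|\br|$, $h=\br\cdot\be$ and
$\rho=\sqrt{r^{2}-h^{2}}$. Let $\mu$ be the uniform probability measure on the unit sphere of $\mathbb{R}^{d}$.
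For a function $\chi$ on the sphere define
\[
F_{\chi}(\br)=2\int\chi(\omega)e^{\ii\omega\cdot\br}\,d\mu(\omega).
\]
We write $F$ when $\chi$ is the indicator of the hemisphere $\omega\cdot\be>0$. The Weyl--Sommerfeld expansion
\cite[\S2.2]{Chew}, separated into its propagating and evanescent parts, states that
\begin{equation}
G(\br)=F(\br)-\ii g(\br)\qquad\text{for }h>0,\label{eq:weyl}
\end{equation}
where the real function $g$ is defined for $h\neq0$ by
\begin{equation}
g(\br)=\begin{cases}
\displaystyle\frac{2}{\pi}\int_{0}^{\infty}e^{-s|h|}\,\frac{\cos\bigl(\rho\sqrt{1+s^{2}}\bigr)}{\sqrt{1+s^{2}}}\,ds,&d=2,\\[3mm]
\displaystyle\int_{0}^{\infty}e^{-s|h|}J_{0}\bigl(\rho\sqrt{1+s^{2}}\bigr)\,ds,&d=3.
\end{cases}\label{eq:g}
\end{equation}

The first lemma counts plane waves. The second says that $G(\br)$ is reproduced by any smooth weight that keeps
the direction of $\br$ and discards the opposite direction.

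\begin{lem}\label{lem:rank}
Let $B$ be a ball of radius $s$, and let $S$ be a subset of the sphere that is covered by $m$ balls of radius $1/s$.
There is a space of functions on $B$, of dimension $O(m\ln^{d}L)$, which contains a uniform approximation with
negligible error to every $F_{\chi}$ with $|\chi|\leq1$ and $\chi$ supported on $S$.
\end{lem}

For $s\geq1$ we can take $m=O(s^{d-1})$ for the whole sphere. If $\theta\geq1/s$, we can take $m=O(\theta s^{d-1})$
for the band $|\omega\cdot\be|\leq2\theta$.

\begin{lem}\label{lem:phase}
Let $r\geq1$ and $0<\theta\leq\beta\leq1$. Suppose that for every $j\geq0$ the $j$th derivative of $\chi$ along great
circles is $O(\theta^{-j})$. Suppose also that $\chi=1$ within angle $\beta$ of $\br/r$ and $\chi=0$ within angle
$\beta$ of $-\br/r$. Then $G(\br)-F_{\chi}(\br)=O((r\beta\theta)^{-j})$ for every $j$.
\end{lem}

\subsection{Construction of the Completion}

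Fix $\delta>0$ and let $1/L\leq\theta\leq1/4$. Put $N=L^{\delta}$ and $D=N/\theta^{2}$, and define
\[
w(\br)=\begin{cases}
|g(\br)|+\theta(1+\rho)^{1-d/2},&r<2D\text{ and }|h|<8N/\theta,\\
0,&\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{lem:key}
If no two nodes have the same height, then
\[
\cT=O\Biggl(\bigl(L^{d-1}+L^{d}\theta^{3}\bigr)\ln^{d+1}L+\biggl(nP\sum_{u\neq v}w(v-u)^{2}\biggr)^{1/2}\Biggr).
\]
\end{lem}

\begin{proof}
Order the nodes by decreasing height. Fix a smooth function $\eta:\mathbb{R}\to[0,1]$ that equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. Let
\[
\chi_{0}(\omega)=\eta(\omega\cdot\be/\theta),\qquad\chi_{1}(\omega)=1-\chi_{0}(\omega)-\chi_{0}(-\omega).
\]
Then $\chi_{0}=0$ where $\omega\cdot\be\leq\theta$, $\chi_{0}+\chi_{1}=1$ where $\omega\cdot\be\geq-\theta$, and
$\chi_{1}$ is supported on the band $|\omega\cdot\be|\leq2\theta$.

Fix a smooth partition of unity $p_{1},\ldots,p_{J}$ on the sphere, independent of $L$, with $p_{j}$ supported within
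angle $1/2$ of a unit vector $\be_{j}$. For each $j$ divide space into slabs of width $D$, numbered by
$b_{j}(v)=\lfloor\be_{j}\cdot v/D\rfloor$. For all nodes $v,u$ set
\[
\chi_{vu}=\chi_{0}+\sum_{j:\,b_{j}(v)>b_{j}(u)}\chi_{1}p_{j},\qquad K(v,u)=F_{\chi_{vu}}(v-u).
\]

\emph{The rank of $K$.} Regard column $u$ as a function of $v$, and absorb the factor $e^{-\ii\omega\cdot u}$ into the
weights. Apply Lemma \ref{lem:rank} for the whole sphere to the term with $\chi_{0}$. Each other term is a sum over slabs
of the indicator of a slab times a function to which Lemma \ref{lem:rank} applies for the band. Only
$O(1+L\theta^{2})$ slabs meet the ball. After a negligible change of its entries, $K$ therefore has rank
\[
O\bigl((L^{d-1}+(1+L\theta^{2})\theta L^{d-1})\ln^{d}L\bigr)=O\bigl((L^{d-1}+L^{d}\theta^{3})\ln^{d}L\bigr).
\]

\emph{The error above the diagonal.} Let $v$ precede $u$, so that $\br=v-u$ has $h>0$. There are three cases.
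\begin{enumerate}
\item Suppose that $r\geq2D$. Let $\omega$ be within angle $\theta$ of $\br/r$. Then $\omega\cdot\be\geq-\theta$. If
$p_{j}(\omega)\neq0$, then $\be_{j}\cdot\br\geq r\cos(3/4)>D$, so $b_{j}(v)>b_{j}(u)$. Hence
$\chi_{vu}(\omega)=\chi_{0}(\omega)+\chi_{1}(\omega)=1$. Next let $\omega$ be within angle $\theta$ of $-\br/r$. Then
$\omega\cdot\be\leq\theta$, and $p_{j}(\omega)\neq0$ implies $\be_{j}\cdot\br<0$. Hence $\chi_{vu}(\omega)=0$. Lemma
\ref{lem:phase} applies with $\beta=\theta$ and $r\beta\theta\geq2N$, so $G(\br)-K(v,u)$ is negligible.

\item Suppose that $r<2D$ and $h\geq8N/\theta$. Put $\beta=h/(2r)$, so that $2\theta\leq\beta\leq1/2$. Within angle
$\beta$ of $\br/r$ we have $\omega\cdot\be\geq2\theta$ and $\chi_{vu}=1$. Within angle $\beta$ of $-\br/r$ we have
$\omega\cdot\be\leq-2\theta$ and $\chi_{vu}=0$. Since $r\beta\theta\geq4N$, Lemma \ref{lem:phase} again gives a
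negligible error.

\item Suppose that $r<2D$ and $h<8N/\theta$. The difference between $\chi_{vu}$ and the indicator of the upper
hemisphere is bounded and is supported on the band, whose measure is $O(\theta)$. For $d=3$ it has bounded variation on
each horizontal circle in the band. These circles have radius at least $1/2$, so van der Corput's lemma
\cite[Ch.~VIII, \S1.2]{Stein} bounds the oscillatory integral around each of them by $O((1+\rho)^{-1/2})$. In both
dimensions, then, $K(v,u)-F(\br)=O(\theta(1+\rho)^{1-d/2})$. By (\ref{eq:weyl}), $G(\br)-K(v,u)=O(w(\br))$.
\end{enumerate}

Let $E$ equal $H-K$ above the diagonal and zero elsewhere. Then $K+E$ is a completion. Replace $K$ by its
approximation of low rank, move the negligible difference into $E$, and apply (\ref{eq:split}). The logarithm there is
$O(\ln L)$ because the entries of $K$ are bounded.
\end{proof}

\subsection{Choice of the Vertical Direction}

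The received power $|G|^{2}$ decays as $r^{1-d}$. The error is smaller on average by a factor of about $\sqrt{r}$.

\begin{lem}\label{lem:mean}
For every $r>0$, the mean of $g^{2}$ over the sphere of radius $r$ is $O(r^{1/2-d})$, and the mean of $w^{2}$ is
$O(N^{3/2}r^{1/2-d})$.
\end{lem}

To prove Theorem \ref{thm:general}, take $\delta=\epsilon/2$ and $\theta=\sqrt{2N/\Delta}$. For large $L$ we have
$1/L\leq\theta\leq1/4$, and $2D=\Delta$. Choose $\be$ uniformly at random. The heights are distinct almost surely, and by
Lemma \ref{lem:mean} some such choice satisfies
\[
\sum_{u\neq v}w(v-u)^{2}=O\Bigl(N^{3/2}\sum_{0<|v-u|\leq\Delta}|v-u|^{1/2-d}\Bigr).
\]
Since $\theta^{3}=O(N^{3/2}\Delta^{-3/2})$ and $N^{3/2}\ln^{d+1}L=o(L^{\epsilon})$, the theorem follows from Lemma
\ref{lem:key}. \hfill$\square$

\section{Proof of Theorem \ref{thm:area}}

Let $\ell=|\bb|>\pi/2$. The difference between two nodes of different links has probability density $O(L^{-3})$ and
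length $O(L)$. We use this in each of the three parts.

\subsection{Proof of the Converse}

Each link would contribute a constant to the sum in Lemma \ref{lem:key} if $\be$ were chosen at random. We avoid this by
choosing $\be$ so that the evanescent term vanishes on the link vector.

\begin{lem}\label{lem:zero}
If $|\bb|>\pi/2$, there is a unit vector $\be\in\mathbb{R}^{3}$ for which $\bb\cdot\be>0$ and $g(\bb)=0$.
\end{lem}

Take this $\be$, and let $\theta=L^{-1/3}$ and $\delta=\epsilon/3$. The heights are distinct almost surely, and
$w(\pm\bb)\leq\theta$. For nodes $u,v$ of different links, Lemma \ref{lem:mean} gives
\[
\mathbb{E}\,w(v-u)^{2}=O\Bigl(L^{-3}N^{3/2}\int_{0}^{2D}r^{-5/2}r^{2}\,dr\Bigr)=O(N^{2}L^{-8/3}).
\]
Since $n=2k$ and $k\leq L^{20/9}$,
\[
\mathbb{E}\Bigl[nP\sum_{u\neq v}w(v-u)^{2}\Bigr]=O\bigl(k^{2}L^{-2/3}+k^{3}N^{2}L^{-8/3}\bigr)=O(N^{2}L^{4}).
\]
By Markov's inequality the quantity in brackets is at most $N^{4}L^{4}$ with probability $1-o(1)$. As
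$L^{3}\theta^{3}=L^{2}$, Lemma \ref{lem:key} then gives $\cT=O(N^{2}L^{2})$. This proves (a).

\subsection{Proof of Achievability}

Let the first $m=\lfloor L^{2}\rfloor$ sources use independent Gaussian codebooks, and keep all other nodes silent. For
$i\neq j$ we have $\mathbb{E}|G(\cD_{j}-\cS_{i})|^{2}=O(L^{-2})$. The interference powers at the $m$ destinations therefore
have expected sum $O(m)$. With probability $1-o(1)$ this sum is at most $m\ln L$, and then at least half of the
destinations have interference power at most $2\ln L$. Each of them can decode at any rate below
$\ln\bigl(1+P\ell^{-2}/(1+2\ln L)\bigr)$. This proves (b).

\subsection{Proof of the Cut Conditions}

We now take $\be=\bb/\ell$, so that $g(\bb)=1/\ell$ by (\ref{eq:g}). Call session $j$ \emph{good} if no source other than
$\cS_{j}$ is within distance $1$ of $\cD_{j}$ and
\begin{equation}
\sum_{i\neq j}g(\cD_{j}-\cS_{i})^{2}\leq L^{-1/4}.\label{eq:good}
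\end{equation}
By Lemma \ref{lem:mean} this sum has expectation $O(kL^{-5/2})=O(L^{-5/18})$. A session thus fails to be good with
probability $O(kL^{-3}+L^{-1/36})=o(1)$. With probability $1-o(1)$ at least half of the sessions are good.

Fix any cut $\Omega$, and let $I$ be the set of good sessions from $\Omega$ to $\bar{\Omega}$. We show that
\begin{equation}
\cC(\Omega)\geq c'|I|/\ln^{6}L\label{eq:cutlower}
\end{equation}
for a constant $c'>0$. Part (c) then follows by giving rate $c'/\ln^{6}L$ to each good session and rate zero to the others.
For $I'\subseteq I$ let $A_{I'}=[G(\cD_{j}-\cS_{i})]_{j,i\in I'}$. By Lemma \ref{lem:phi},
$\cC(\Omega)\geq\Phi(\sqrt{P}A_{I'})$.

Call a dyadic cube of side $s\geq1$ \emph{heavy} if it contains at least $s^{2}\ln^{5}L$ sources of $I$. Let $I_{1}$ consist
of the sessions of $I$ whose source lies in a heavy cube, and let $I_{2}=I\setminus I_{1}$.

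A dyadic cube of side $s\geq1$ contains fewer than $s^{2}\ln^{5}L$ sources of $I_{2}$. Summing over dyadic distances between
$1$ and $O(L)$, we find that the squared moduli of the off--diagonal entries in each row of $A_{I_{2}}$ have sum
$O(\ln^{6}L)$. The diagonal entries have modulus $1/\ell$. By the last inequality of Lemma \ref{lem:phi},
$\Phi(\sqrt{P}A_{I_{2}})$ is at least a constant times $|I_{2}|/\ln^{6}L$.

Next let $m=|I_{1}|>0$, and order $I_{1}$ by decreasing height of the source. If $j=i$ or $j$ precedes $i$, then
$\cD_{j}-\cS_{i}$ has positive height and (\ref{eq:weyl}) applies to it. Hence
\[
A_{I_{1}}=K+T+E,\qquad K=[F(\cD_{j}-\cS_{i})]_{j,i\in I_{1}},
\]
where $T$ is lower triangular with diagonal entries $-\ii/\ell$, and $E$ is strictly upper triangular with
$\|E\|^{2}\leq mL^{-1/4}$ by (\ref{eq:good}).

The maximal heavy cubes are disjoint, so their sides satisfy $\sum s^{2}\leq m/\ln^{5}L$. Regard each row of $K$ as a function
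of the source position, and apply Lemma \ref{lem:rank} on each of these cubes. After a negligible change, which we move into
$E$, the matrix $K$ has rank $O(\sum s^{2}\ln^{3}L)=O(m/\ln^{2}L)$. Lemma \ref{lem:phi} gives
$\Phi(\sqrt{P}K)=O(m/\ln L)$ and $\Phi(\sqrt{P}E)\leq\sqrt{Pm}\,\|E\|=O(mL^{-1/8})$. It also gives
\[
m\ln(1+P\ell^{-2})\leq\Phi(\sqrt{P}\,T)\leq4\bigl(\Phi(\sqrt{P}A_{I_{1}})+\Phi(\sqrt{P}K)+\Phi(\sqrt{P}E)\bigr).
\]
For large $L$, $\Phi(\sqrt{P}A_{I_{1}})$ is therefore at least a constant times $|I_{1}|$.

One of $I_{1}$ and $I_{2}$ contains at least half of $I$. This proves (\ref{eq:cutlower}) and completes the proof of Theorem
\ref{thm:area}. \hfill$\square$

\section*{Appendix}

\subsection*{Proof of Theorem \ref{thm:gap}:}

Each node sends and receives one symbol. Let $H(\cD_{j},\cS_{i})=H(\cS_{i},\cD_{j})=1$ for $i\geq j$, and let all other entries be
zero. If $I$ is the set of sessions from $\Omega$ to $\bar{\Omega}$, then $H(\bar{\Omega},\Omega)$ contains
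$[H(\cD_{j},\cS_{i})]_{j,i\in I}$, which is triangular with unit diagonal. Hence $\cC(\Omega)\geq|I|$.

Order the nodes as $\cD_{1},\cS_{1},\cD_{2},\cS_{2},\ldots,\cD_{k},\cS_{k}$. An entry above the diagonal equals one exactly when its
row belongs to a destination and its column to a source. The matrix with $M(\cD_{j},\cS_{i})=1$ for all $i,j$ and zeros elsewhere is
therefore a completion of rank one. Theorem \ref{thm:completion} gives $\sum_{i}R_{i}\leq1$, and time sharing achieves all such rates.

\subsection*{Proof of Theorem \ref{thm:aperture}:}

Let $\be$ be normal to the apertures. Averaging over $Y$ multiplies a wave with horizontal wave vector $\xi$ by
$e^{-\sigma^{2}|\xi|^{2}}$. The function $J_{0}(\rho\sqrt{1+s^{2}})$ is an average of such waves with $|\xi|^{2}=1+s^{2}$. Thus
(\ref{eq:weyl}) and (\ref{eq:g}) give
\begin{equation}
\mathbb{E}\,G(\br+Y)=F_{\chi}(\br)+O(e^{-\sigma^{2}}),\qquad
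\chi(\omega)=e^{-\sigma^{2}(1-(\omega\cdot\be)^{2})}\mathbf{1}[\omega\cdot\be>0],\label{eq:ap}
\end{equation}
uniformly for $h>0$. By dominated convergence this also holds for $h=0$.

Order the nodes by nonincreasing height. By (\ref{eq:ap}) and Lemma \ref{lem:rank}, $H$ has a completion $K+E$ in which $K$ has
bounded entries and rank $O(L^{2}\ln^{3}L)$, and $E$ has entries $O(L^{-2\gamma})$. Then $\sqrt{nP}\,\|E\|=O(1)$, and
(\ref{eq:split}) gives the upper bound.

For the lower bound we may assume by symmetry that $\bb\cdot\be\geq0$. As $\sigma\to\infty$, the measure $2\chi\,d\mu$ concentrates at
$\be$ and has mass $(1+o(1))/(2\sigma^{2})$. The direct gain therefore has modulus of order $1/\ln L$. By Jensen's inequality we still
have $\mathbb{E}|H(\cD_{j},\cS_{i})|^{2}=O(L^{-2})$ for $i\neq j$. The argument of Section 4.2 now gives a rate of order $1/\ln^{3}L$ to
each of at least $\lfloor L^{2}\rfloor/2$ links.

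\subsection*{Proof of Corollary \ref{cor:local}:}

Take $L=Can^{1/d}$ for a large constant $C$. For $s\geq a$, a ball of radius $s$ contains $O((s/a)^{d})$ nodes. The pairs at distance
between $a$ and $\Delta$ thus contribute $O(na^{-d}\Delta^{1/2})$ to the sum in Theorem \ref{thm:general}. In (a) we obtain
\[
\cT\leq n^{1+o(1)}\bigl(an^{-1/2}+a^{2}\Delta^{-3/2}+a^{-1/2}\Delta^{1/4}\bigr),
\]
and we set $\Delta=a^{10/7}$. In (b) the links themselves add $n\ell^{-5/2}$ to the sum, so
\[
\cT\leq n^{1+o(1)}\bigl(a^{2}n^{-1/3}+a^{3}\Delta^{-3/2}+\ell^{-1/4}+\ell a^{-3/2}\Delta^{1/4}\bigr),
\]
and we set $\Delta=a^{2}(a/\ell)^{4/7}$. Both choices lie in $[L^{\epsilon},L^{2}]$ for all sufficiently small $\epsilon$.

\subsection*{Proof of Lemma \ref{lem:phi}:}

We have $\Phi(A)=\sum_{j}\ln(1+s_{j}^{2})$, where the $s_{j}$ are the singular values of $A$. This gives the statement on submatrices
and the bound by the rank. The bound on $\Phi(A+B)$ follows from $(A+B)(A+B)^{*}\preceq2AA^{*}+2BB^{*}$ and the subadditivity of
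$X\mapsto\ln\det(I+X)$ on positive semidefinite matrices. Since $\ln(1+s^{2})\leq s$, $\Phi(AB)$ is at most the trace norm of $AB$,
which is at most $\|A\|\,\|B\|$. The bound by the determinant is Minkowski's inequality
$\det(I+X)^{1/m}\geq1+(\det X)^{1/m}$. Finally, let $y=Ax+z$ with independent standard complex Gaussian vectors $x$ and $z$. The
coordinates of $x$ are independent, so $\Phi(A)=I(x;y)\geq\sum_{j}I(x_{j};y_{j})$. This is the last inequality.

\subsection*{Proof of Lemma \ref{lem:rank}:}

Let $v_{0}$ be the center of $B$. Partition $S$ into $m$ pieces, each within distance $1/s$ of some point $\omega_{0}$. For $\omega$ in
such a piece and $v\in B$,
\[
e^{\ii\omega\cdot v}=e^{\ii\omega\cdot v_{0}}\,e^{\ii\omega_{0}\cdot(v-v_{0})}\,e^{\ii(\omega-\omega_{0})\cdot(v-v_{0})},
\qquad|(\omega-\omega_{0})\cdot(v-v_{0})|\leq1.
\]
Replace the last factor by its Taylor polynomial of degree $\lceil\ln L\rceil$. The error is at most $1/\lceil\ln L\rceil!$, which is
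negligible. Integrating over the piece gives $e^{\ii\omega_{0}\cdot v}$ times a polynomial in $v$ of at most that degree. For each
piece these functions form a space of dimension $O(\ln^{d}L)$.

\subsection*{Proof of Lemma \ref{lem:phase}:}

Let $\psi$ be the angle between $\omega$ and $\br$, and put $c_{2}=2/\pi$ and $c_{3}=1$. Then $F_{\chi}(\br)$ is the average, over the
meridians from $\br/r$ to $-\br/r$, of
\begin{equation}
\Lambda(f)=c_{d}\int_{0}^{\pi}f(\psi)e^{\ii r\cos\psi}\sin^{d-2}\psi\,d\psi,\label{eq:meridian}
\end{equation}
where $f$ is the restriction of $\chi$ to the meridian.

Fix a smooth function $\zeta$ with $\zeta(t)=1$ for $t\geq-1/4$ and $\zeta(t)=0$ for $t\leq-1/2$. Let $f_{0}(\psi)=\zeta(\cos\psi)$ and
$\varphi(t)=(1-t^{2})^{(d-3)/2}$. Using (\ref{eq:weyl}) with $\br/r$ as the vertical direction, and substituting $t=\cos\psi$, we obtain
\[
\Lambda(f_{0})-G(\br)=c_{d}\int_{-1/2}^{0}\zeta(t)\varphi(t)e^{\ii rt}\,dt+\ii c_{d}\int_{0}^{\infty}\varphi(\ii s)e^{-rs}\,ds.
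\]
This is an integral against $e^{\ii rt}\,dt$ along the path from $-1/2$ to $0$ to $\ii\infty$. The amplitude vanishes to all orders at
$-1/2$, agrees with the analytic function $\varphi$ near $0$, and has bounded derivatives of every order on the path. Integrating by parts
$j$ times produces no boundary terms and gives $\Lambda(f_{0})-G(\br)=O(r^{-j})$.

The function $f-f_{0}$ is supported on $[\beta,\pi-\beta]$. On that interval the $i$th derivative of $1/\sin\psi$ is
$O(\beta^{-1-i})=O(\beta^{-1}\theta^{-i})$. An integration by parts in (\ref{eq:meridian}) replaces an amplitude $A(\psi)$ by
$\bigl(A(\psi)/(\ii r\sin\psi)\bigr)'$, and so gains a factor $O(1/(r\beta\theta))$ in the bounds on the amplitude and its derivatives.
After $j$ steps we have $\Lambda(f-f_{0})=O((r\beta\theta)^{-j})$. Add the two estimates and average over the meridians.

\subsection*{Proof of Lemma \ref{lem:mean}:}

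A meridian meets the upper hemisphere in an interval. For the indicator $f$ of an interval, (\ref{eq:meridian}) is $O(r^{(1-d)/2})$, by
direct integration if $d=3$ and by van der Corput's lemma if $d=2$. Thus $F(\br)=O(r^{(1-d)/2})$. The same bound holds for $G$, and hence
for $g$ by (\ref{eq:weyl}) and evenness in $h$. From (\ref{eq:g}) and $|J_{0}(x)|\leq x^{-1/2}$ we also have
$|g(\br)|\leq\rho^{1-d/2}/|h|$. With $t=|h|/r$, these two bounds give
\[
g(\br)^{2}=O\Bigl(r^{1-d}(\rho/r)^{2-d}\min\Bigl\{1,\frac{1}{rt^{2}}\Bigr\}\Bigr).
\]
For a uniformly random direction, the density of $t$ multiplied by $(\rho/r)^{2-d}$ is at most $(1-t^{2})^{-1/2}$ in both dimensions. The
first claim follows from
\[
\int_{0}^{1}\min\Bigl\{1,\frac{1}{rt^{2}}\Bigr\}\frac{dt}{\sqrt{1-t^{2}}}=O(r^{-1/2}).
\]
The second term of $w$ is present only when $t<8N/(\theta r)$, so its mean square is
$O(\theta^{2}r^{2-d}\cdot N/(\theta r))=O(N\theta r^{1-d})$. It is also present only when $r<2D$, that is, when $\theta<\sqrt{2N/r}$. This
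gives the second claim.

\subsection*{Proof of Lemma \ref{lem:zero}:}

Let $\ell=|\bb|$. The function $g$ is continuous on the arc $\rho^{2}+h^{2}=\ell^{2}$, $\rho\geq0$, $h>0$, and equals $1/\ell>0$ at
$\rho=0$. Every point of the arc arises from some choice of $\be$. It therefore suffices to find a point of the arc where $g\leq0$.

Suppose that $\pi/2<\ell\leq\pi$. The function $F$ is continuous and is real at $h=0$. By (\ref{eq:weyl}), $g$ tends to
$-\operatorname{Im}G(\bb)=(\cos\ell)/\ell<0$ as $h\downarrow0$.

Suppose that $\ell>\pi$. Take the point at which $\rho=2.40\ldots$ is the first positive zero of $J_{0}$. The substitution
$q=\sqrt{1+s^{2}}$ gives
\[
g=\int_{1}^{\infty}U(q)J_{0}(q\rho)\,dq,\qquad U(q)=\frac{q}{\sqrt{q^{2}-1}}\,e^{-h\sqrt{q^{2}-1}}.
\]
The integrals of $|J_{0}|$ between consecutive positive zeros form a decreasing sequence (see \cite{Kou}), and $J_{0}$ is negative between
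its first two zeros. Hence $\int_{1}^{Q}J_{0}(q\rho)\,dq\leq0$ for all $Q\geq1$. The function $U$ is positive, decreasing and integrable, so
it is a positive mixture of indicators of intervals $(1,Q)$. It follows that $g\leq0$.

\end{document}
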